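# Dark-State Probes of Entangled Qubit-Cat States: Measuring Entanglement with Bounded Total Disturbance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the entanglement between a qubit and a cavity field can be measured when the state is prepared $N$ times and each copy must be passed on nearly intact. We introduce two-level probes to which the current estimate of the state is invisible, and treat them non-perturbatively. They measure the von Neumann entropy with mean squared error of order $1/N$, while the infidelity summed over all $N$ copies stays bounded. Earlier copy-by-copy schemes of comparable accuracy accumulate an unbounded disturbance. When the phases of the state are known, reaching a fraction $f$ of the quantum Cramér-Rao precision costs a total disturbance $\frac14\ln\frac1{1-f}$, plus a calibration constant that vanishes with the prior uncertainty. No copy-by-copy scheme can pay less than this logarithm. We obtain the corresponding sharp laws for unknown phases and for reconstruction of the whole state. Probes acting on the field alone need a disturbance proportional to $N$.

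## I. INTRODUCTION

A qubit entangled with two coherent states of a cavity field is one of the simplest superpositions linking a microscopic and a mesoscopic system. Its general form is

$$|\psi\rangle=A|g,\alpha\rangle+e^{i\phi}B|e,\beta\rangle,\qquad A=\cos\tau,\quad B=\sin\tau, \tag{1}$$

which includes the Bell-cat states realized in circuit QED [2]. Their entanglement is a resource, so one would like to quantify it without using it up.

Corona-Ugalde, Onuma-Kalu and Mann [1] proposed doing this with the mode-invisibility technique [3,4]. They computed the phase of a probe atom in second-order perturbation theory and found that, with other parameters fixed, it tracks the von Neumann entropy. Reading a phase takes many repetitions, however, and they did not bound the statistical error or the accumulated disturbance. Can the entropy be measured to arbitrary accuracy with a fixed total disturbance? What is the least disturbance required? Does it suffice to probe the field?

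Several lines of work bear on these questions. The precision limits of destructive entanglement estimation are known [5,6], as are optimal trade-offs for a single copy [7,8]. Gentle measurements either act jointly on many stored copies [9], or limit the damage to each copy at a proportional cost in precision [10].

The closest work is that of Lumbreras, Terekhov and Tomamichel [11], who measure copies one at a time and sum the output infidelities, as we do. With adaptive projective measurements they learn a pure qubit state with total disturbance $O(\log^2N)$, and they prove that $\Omega(\log N)$ is necessary in that model. They leave open what weak measurements can achieve. The extension to dimension $d$ gives $O(d^3\log^2N)$ [12]; see [13] for later work on the dimension dependence of the same model.

We show that suitable weak probes remove the growth with $N$ altogether, and we determine the optimal constant. For known phases, large $N$ and a narrow prior range, the optimal mean squared error of the entropy at total disturbance $D$ is

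$$\mathbb E(\hat S-S)^2\simeq\frac{V}{N\,(1-e^{-4D})}, \tag{2}$$

where $V/N$ is the quantum Cramér-Rao bound. An arbitrary compact prior range adds at most a constant to $D$.

Section II reviews mode invisibility. Section III defines the problem, states the main theorem and introduces the probe. Sections IV and V give the protocol and apply it to the entropy. Section VI proves optimality and the limitation of field-only probes.

## II. BRIEF REVIEW OF THE MODE-INVISIBILITY SCHEME

In mode invisibility [3,4], a ground-state atom crosses a cavity on resonance with an even mode. The mode function changes sign at the midpoint, so the resonant transition amplitudes from the two halves of the flight cancel. A state-dependent phase survives and is read in an interferometer.

We keep the two-level probe, the interferometric readout and the aim of cancelling the leading transition amplitude. We change the source of the cancellation: the coupling is chosen so that our current estimate of the joint qubit-field state is a dark state. Related ideas are the beam-splitter tap of a coherent state [8] and the damping of qubits toward a preliminary estimate [14].

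## III. DARK-STATE PROBES OF ENTANGLED QUBIT-CAT STATES

We take $0<\tau<\pi/2$ and $\alpha\ne\beta$, which excludes only product states. In the *known-phase family*, $\phi$, $\arg\alpha$ and $\arg\beta$ are given and $\tau,|\alpha|,|\beta|>0$ are unknown, as in the examples of [1]. In the *general family* all six real parameters are unknown.

For Hermitian operators put $(X,Y)=\frac12\operatorname{Tr}XY$ and $|X|^2=(X,X)$. For pure states, $|\rho-\sigma|^2$ is then the infidelity. A tangent vector at $\rho=|\psi\rangle\langle\psi|$ has the form $E=|\chi\rangle\langle\psi|+|\psi\rangle\langle\chi|$ with $\chi\perp\psi$, and $(E,E')=\operatorname{Re}\langle\chi|\chi'\rangle$. We write $\tilde E$ for the vector built from $i\chi$.

Differentiating (1) gives

$$|\chi\rangle=(d\tau+iAB\,d\xi)|\psi^\perp\rangle+A\,d\alpha\,|g,\alpha^{(1)}\rangle+B\,d\beta\,e^{i\phi}|e,\beta^{(1)}\rangle. \tag{3}$$

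Here $|\psi^\perp\rangle=-B|g,\alpha\rangle+e^{i\phi}A|e,\beta\rangle$, the state $|\alpha^{(1)}\rangle$ is a one-photon state displaced by $\alpha$, and $d\xi=d\phi+\operatorname{Im}(\beta^*d\beta-\alpha^*d\alpha)$. The three kets in (3) are orthonormal.

The known-phase family is therefore *real*: all products $\langle\chi|\chi'\rangle$ of tangent vectors are real. The general family is *complex*: its tangent spaces are closed under $\chi\mapsto i\chi$.

Our arguments apply to any smooth embedded manifold $\mathcal M$ of pure states, of real dimension $p$, that is real or complex in this sense. The entropy $S$ may be replaced by any smooth function with $\nabla S\ne0$. The unknown state lies in a known compact set $\Theta\subset\mathcal M$ with nonempty interior.

### A. Measurement criteria

A *scheme* consists of $N$ runs. In each run a fresh copy of $\rho$ undergoes an instrument with countably many Kraus operators, chosen using the earlier results. This allows any number of probes and any feedback on that copy. The output $\rho'_k$ is released before the next run, and only classical data are kept. The total disturbance is

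$$D_N(\rho)=\sum_{k=1}^N\mathbb E\big[1-\operatorname{Tr}\rho\rho'_k\big]. \tag{4}$$

By the union bound, the joint state of all $N$ outputs has fidelity at least $1-D_N$ with $\rho^{\otimes N}$. Thus (4) extends the non-destructiveness criterion of [1] to the whole experiment.

We consider two tasks, each with a risk $R_N$ and a benchmark $R_*$.

- **Entropy:** $R_N=\mathbb E(\hat S-S)^2$ and $R_*=V:=\frac14|\nabla S|^2$.
- **State:** $R_N=\mathbb E|\hat\rho-\rho|^2$ with $\hat\rho$ pure, and $R_*=\nu$. Here $\nu=p/4$ for real $\mathcal M$ and $\nu=p/2$ for complex $\mathcal M$.

These are the usual asymptotic limits for destructive measurements [6,15]. A sequence of schemes has *efficiency at least* $f$ if $\limsup_N\sup_\Theta NR_N/R_*\le1/f$.

To state the result, define for a positive weight $w(z)$

$$\mathcal C[w,Z]=\sup_{\lambda>0}\Big\{\int_0^Z\mu\,dz-\lambda\Big\},\qquad \mu=\tfrac12\big(\lambda+\sqrt{\lambda^2+4\lambda w}\big). \tag{5}$$

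For $y>0$ let

$$w_y(z)=\begin{cases}1/z,&z\le2y,\\[2pt] \dfrac1{4(z-y)}+\dfrac1{4y},&z\ge2y.\end{cases} \tag{6}$$

The cost function $\Phi$ is as follows.

| Task | $\Phi(f)$ |
|---|---|
| Entropy, real $\mathcal M$ (known phases) | $\frac14\ln\frac1{1-f}$ |
| Entropy, complex $\mathcal M$ (general family) | $\inf_{0<y\le f}\mathcal C[w_y,f+y]$ |
| State | $\nu\ln\frac1{1-f}$ |

Section IV A shows that $\Phi(f)$ is finite for every $f<1$.

**Theorem 1.** *Let $0<f<1$.*

*(a) Every sequence of schemes with efficiency at least $f$ satisfies $\liminf_N\sup_\Theta D_N\ge\Phi(f)$.*

*(b) For every $\epsilon\in(0,f)$ there are schemes using two-level probes with efficiency at least $f-\epsilon$ and*
$$\limsup_N\sup_\Theta D_N\le\Phi(f)+D_{\rm cal}+\epsilon .$$
*The finite constant $D_{\rm cal}$ depends only on $\mathcal M$ and $\Theta$. It is $O(r^2)$ when $\Theta$ has small diameter $r$ and lies in a fixed compact part of $\mathcal M$.*

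### B. Transition probability and disturbance

Let $\sigma=|\hat\psi\rangle\langle\hat\psi|$ be the current estimate, and let $\chi_1,\dots,\chi_m$ be orthonormal vectors orthogonal to $\hat\psi$. We send $m$ ground-state probes through the cavity in turn. Probe $j$ is coupled for a time $T$ by

$$H_j=i\Omega\big(|e_p\rangle\langle g_p|\otimes|\hat\psi\rangle\langle\chi_j|-\text{h.c.}\big).$$

Put $s=\cos\Omega T\in[0,1]$ and $\eta=1-s^2$. The state $\hat\psi$ is dark to every probe, so at most one probe is excited. The Kraus operators for no excitation and for excitation of probe $j$ are exactly

$$K_0=1-(1-s)\sum_j|\chi_j\rangle\langle\chi_j|,\qquad K_j=\sqrt\eta\,|\hat\psi\rangle\langle\chi_j|. \tag{7}$$

Write $c_0=\langle\hat\psi|\psi\rangle$, $c_j=\langle\chi_j|\psi\rangle$ and $\delta=|\rho-\sigma|$. Then $b:=\sum_{j\ge1}|c_j|^2\le\delta^2=1-|c_0|^2$, and the transition probability is $\eta b$. However the probes are read, the mean output infidelity is

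$$d=1-[1-(1-s)b]^2-\eta|c_0|^2b=(1-s)^2b(1-b)+\eta b\delta^2. \tag{8}$$

Let $E_j$ and $\tilde E_j$ be built from $\chi_j$ and $i\chi_j$ at $\sigma$. Then $c_0^*c_j=(E_j,\rho-\sigma)+i(\tilde E_j,\rho-\sigma)$. Using $b=|c_0|^2b+\delta^2b$ and $1-s\le\eta$, we obtain

$$d\le(1-s)^2\sum_j\big[(E_j,\rho-\sigma)^2+(\tilde E_j,\rho-\sigma)^2\big]+2\eta\delta^4\le\eta^2\delta^2+2\eta\delta^4. \tag{9}$$

For qubit-cat states, undo the conditional displacement and the qubit rotation that would prepare $\hat\psi$ from $|g,0\rangle$. By (3), tangent vectors then lie in the span of $|e,0\rangle$, $|g,1\rangle$ and $|e,1\rangle$. Each probe thus drives a selective transition among four low-lying levels, whatever the size of the cat.

### C. The signal imprinted on the probe

Each probe is read interferometrically, by measuring $\sigma_x$. Since $K_0^\dagger K_j=K_j$, its outcome $\pm1$ has mean $2\sqrt\eta\operatorname{Re}(c_0^*c_j)$. Let $Y_j$ be the outcome divided by $2\sqrt\eta$, averaged over $n$ runs with the same settings. Then

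$$\mathbb EY_j=(E_j,\rho-\sigma),\qquad \operatorname{Var}Y_j\le\frac1{4n\eta},\qquad \|Y_j-\mathbb EY_j\|_4\le\frac C{\sqrt{n\eta}}. \tag{10}$$

Here $\|\cdot\|_4$ is the $L^4$ norm, and $C$ denotes constants depending at most on $\mathcal M$ and $\Theta$. Replacing $\chi_j$ by $i\chi_j$ reads the direction $\tilde E_j$ and leaves (8) unchanged.

Equations (9) and (10) contain the mechanism. A run yields information proportional to $\eta$, but its disturbance has no term of order $\eta\delta^2$. For a projective test of $\sigma$, that is the leading term, and summing it with $\delta^2\sim1/k$ produces $\log N$.

## IV. MEASUREMENT PROCESS

### A. Choosing the coupling strength

Let $t\in[0,1]$ be the fraction of runs completed. A *schedule* $s(t)\in[0,1]$ accumulates information according to $\dot z=1-s^2$, with $z(0)=0$ and $z(1)=Z$. Its cost is $\int_0^1(1-s)^2w(z)\,dt$, where $w$ is $\nu/z$ or $w_y$.

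*For $Z<1$ the minimal cost is $\mathcal C[w,Z]$, and a continuous schedule attains it.* To see this, note that $\mu^2=\lambda(\mu+w)$ gives the identity

$$(1-s)^2w+\lambda=\mu(1-s^2)+(w+\mu)\Big(s-\frac w{w+\mu}\Big)^2. \tag{11}$$

Integrating over $t$ shows that every schedule costs at least $\mathcal C[w,Z]$. Equality holds for $s=w/(w+\mu)=1-\lambda/\mu$, provided the duration $\int_0^Zdz/(1-s^2)$ equals one. This integral converges because $w=O(1/z)$. It varies continuously from $\infty$ to $Z$ as $\lambda$ runs from $0$ to $\infty$, so a suitable $\lambda$ exists.

For $w=\nu/z$, put $c=(1-Z)/Z$ and $\lambda=\nu/c$. Substitution verifies that the optimum is

$$s=\frac c{c+t},\qquad z=\frac{t^2}{c+t},\qquad \mathcal C[\nu/z,Z]=\int_0^1\frac{\nu\,dt}{c+t}=\nu\ln\frac1{1-Z}. \tag{12}$$

The functional $\mathcal C$ is nondecreasing in $w$ and $Z$, and $w_y\ge1/z$. Hence it is infinite for $Z\ge1$ for all our weights. Choosing $y<1-f$ shows that $\Phi(f)$ is finite.

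### B. Calibration

Fix a small $\varepsilon>0$. The Appendix constructs a calibration stage that uses at most $2p\varepsilon N+O(\log^2N)$ runs and returns $\rho_0\in\Theta$. Uniformly in $\rho\in\Theta$,

$$\big\|\,|\rho-\rho_0|\,\big\|_4\le\frac C{\varepsilon\sqrt N},\qquad \text{disturbance}\le D_{\rm cal}+C\varepsilon. \tag{13}$$

Let $N'$ be the number of remaining runs.

### C. Main stage

We choose orthonormal tangent directions $E_i$ at $\rho_0$ and divide the information $z$ into shares $x_i(z)$.

- **Entropy, real $\mathcal M$.** Use $E_1=\nabla S/|\nabla S|$, with $x_1=z$ and $Z=f$.
- **Entropy, complex $\mathcal M$.** Use $E_1$ and $E_2=\tilde E_1$, with $x_2=\min(z/2,y)$, $x_1=z-x_2$ and $Z=f+y$. Here $y$ attains the infimum in $\Phi(f)$ to within $\varepsilon$.
- **State.** Use a full basis and $Z=f$. For real $\mathcal M$ take $x_i=z$. For complex $\mathcal M$ take the basis in pairs $(E,\tilde E)$, with $x_i=z/2$.

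Each run uses one probe per single direction or pair. In every case $\sum_i1/(4x_i)$ is the weight $w(z)$ that defines $\Phi$, namely $1/(4z)$, $w_y$ or $\nu/z$.

Put $\Delta=\rho-\rho_0$ and $u_i=(E_i,\Delta)$, and start from the estimate $\hat u=0$. By (13), for a sufficiently small fixed $z=z_0>0$,

$$N'\,\mathbb E(u_i-\hat u_i)^2\le\frac1{4x_i(z)}+o(1). \tag{14}$$

We show that (14) persists as $z$ grows. Follow the optimal schedule from $z_0$ to $Z$, divided into finitely many batches whose number does not depend on $N$. A batch of length $\delta t$ has $N'\delta t$ runs, up to rounding, and constant strength $\eta=\delta z/\delta t$. A fraction $\delta x_i/\delta z$ of these runs reads direction $i$.

**Probe settings.** Let $\hat\Delta=\sum_i\hat u_iE_i$. The dark state $\sigma$ for the batch is the point nearest to $\rho_0+\hat\Delta$ in a fixed compact neighbourhood of $\Theta$ in $\mathcal M$. By smoothness,

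$$|\sigma-\rho_0-\hat\Delta|\le\min(|\hat u|,C|\hat u|^2).$$

Move the vectors $\chi_j$ from $\rho_0$ to $\sigma$ by the rotation in the plane of the two state vectors. (For qubit-cat states one may instead keep their coefficients in the basis of (3).) This changes each $E_j$ or $\tilde E_j$, denoted $E$, into an $E^\sigma$ with $|E^\sigma-E|\le\min(2,C|\hat u|)$. With $\Lambda=|\Delta|+|\hat u|$, it follows that

$$(E^\sigma,\rho-\sigma)=(E,\Delta-\hat\Delta)+O\big(\min(\Lambda,\Lambda^2)\big). \tag{15}$$

A similar tangent-space linearization is used in [12].

**Accuracy.** After the batch, for each $i$ with $\delta x_i>0$, update

$$\hat u_i\leftarrow\hat u_i+\frac{\delta x_i}{x_i+\delta x_i}\,Y_i .$$

Induction over the batches, using (10), (13) and (15), gives $\|\Lambda\|_4=O(N^{-1/2})$. The remainder in (15) is therefore $O(1/N)$ in $L^2$. The noise in $Y_i$ has conditional mean zero and variance at most $(1+o(1))/(4N'\delta x_i)$. After the update, the left side of (14) is at most

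$$\frac{x_i^2}{(x_i+\delta x_i)^2}\frac1{4x_i}+\frac{\delta x_i^2}{(x_i+\delta x_i)^2}\frac1{4\delta x_i}+o(1)=\frac1{4(x_i+\delta x_i)}+o(1).$$

This proves (14) up to $z=Z$.

**Disturbance.** For real $\mathcal M$ the $\tilde E_j$ are normal to $\mathcal M$ at $\rho_0$, so $(\tilde E_j,\Delta-\hat\Delta)=O(|\Delta|^2)$. For complex $\mathcal M$ they are among the $E_i$. In both cases (9), (14) and (15) bound the mean disturbance of a run by $(1-s)^2w(z)/N'+o(1/N)$.

The main stage therefore costs at most $\sum(1-s)^2w(z)\,\delta t+o(1)$. This is a Riemann sum for part of the optimal cost. For a fine enough partition it is at most $\Phi(f)+2\varepsilon+o(1)$. All these estimates are uniform on $\Theta$.

For the state task, output the final $\sigma$. Its distance from $\rho$ is $|u-\hat u|+O(\Lambda^2)$, so (14) gives $N'R_N\le\nu/f+o(1)$.

## V. CHARACTERIZING THE ENTANGLEMENT

The reduced qubit state of (1) has eigenvalues $(1\pm\kappa)/2$, where

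$$\kappa^2=1-4A^2B^2\big(1-e^{-|\alpha-\beta|^2}\big),\qquad S=-\sum_\pm\frac{1\pm\kappa}2\ln\frac{1\pm\kappa}2 .$$

Since $0<\kappa<1$, the entropy is smooth. Scaling $\alpha$ and $\beta$ by a common factor changes it at a nonzero rate, so $V>0$. As $S$ does not depend on $\phi$, the metric given by (3) yields

$$V=\frac14\Big[(\partial_\tau S)^2+\frac{|\nabla_\alpha S|^2}{A^2}+\frac{|\nabla_\beta S|^2}{B^2}\Big]. \tag{16}$$

The gradients are taken over the unknown components of $\alpha$ and $\beta$. For well-separated coherent states, $V\to A^2B^2\ln^2(A^2/B^2)$.

Our estimate of the entropy is

$$\hat S=S(\rho_0)+2\sqrt{V(\rho_0)}\,\hat u_1 .$$

Taylor expansion gives $S(\rho)=S(\rho_0)+2\sqrt{V(\rho_0)}\,u_1+O(|\Delta|^2)$ and $V(\rho_0)=V(\rho)+O(|\Delta|)$. Since $x_1(Z)=f$, Eq. (14) and the fourth-moment bounds give $N'R_N\le V(\rho)/f+o(1)$.

In both tasks $N'/N\ge1-2p\varepsilon-o(1)$. Taking $\varepsilon$ small completes the proof of Theorem 1(b).

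The entropy is thus measured with one probe per run, without knowing $A$, $\alpha$ or $\beta$ in advance. For known phases, a disturbance of $0.05$ beyond calibration, shared among all $N$ copies, buys efficiency $1-e^{-0.2}\approx0.18$. A disturbance of $1$ buys about $0.98$.

For the state task, $\nu=3/4$ in the known-phase family and $\nu=3$ in the general family. Taking $\mathcal M=\Theta$ to be all pure states in dimension $d$ gives $\nu=d-1$. The infidelity is then arbitrarily close to the optimal $(d-1)/N$ at bounded total disturbance, which answers the question of [11] about weak measurements.

## VI. LIMITS ON RESOLUTION

### A. Arbitrary probes

We now prove Theorem 1(a). The ingredients are the loss of Fisher information in a measurement [16] and the integration by parts behind the van Trees inequality [17].

Fix an interior point of $\Theta$, and choose directions $E_i$ there as in Sec. IV C. Call each single direction or pair a *block*. Take a smooth subfamily $\rho(u)$ through this point with $\partial_i\rho(0)=E_i$. Give $u$ the prior

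$$P_0=\prod_i\frac2\ell\cos^2\frac{\pi u_i}\ell,\qquad |u_i|\le\frac\ell2,\qquad \ell=N^{-2/5}.$$

In this section expectations include the prior. We may assume that the record specifies each Kraus operator applied, since this leaves (4) unchanged. The joint density of $u$ and the first $k$ results is $P_k=P_0\prod_{j\le k}\|K^{(j)}\psi\|^2$. Define

$$J^i_k=\sum_{\rm records}\int\big(\partial_i\sqrt{P_k}\big)^2du,\qquad J^i_0=\frac{\pi^2}{\ell^2}.$$

Zeros of $P_k$ cause no difficulty, because $\sqrt{P_k}$ is Lipschitz and its derivative vanishes almost everywhere on its zero set. Pass to a subsequence along which $\sup_\Theta D_N$ tends to its lower limit, which we may assume finite.

**Information gained is removed from the output.** For run $k$ let $\psi'=K\psi/\|K\psi\|$, $\rho'=|\psi'\rangle\langle\psi'|$ and $\chi_i=(1-\rho)\partial_i\psi$. Differentiation gives

$$\partial_i\|K\psi\|=\operatorname{Re}\langle\psi'|K\chi_i\rangle,\qquad \|K\chi_i\|^2=|\langle\psi'|K\chi_i\rangle|^2+\|K\psi\|^2|\partial_i\rho'|^2 .$$

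Since $\sum_K\|K\psi\|^2=1$, the cross terms in $J^i_k$ cancel, and

$$J^i_k-J^i_{k-1}=\mathbb E\sum_K\big(\partial_i\|K\psi\|\big)^2. \tag{17}$$

For a given block put

$$z_k=\frac1N\sum_iJ_k^i,\qquad s_k=\min\Big\{1,\max_i\sqrt{\mathbb E|\partial_i\rho'|^2}\Big\},$$

with $i$ running over the block. We have $\sum_K\|K\chi_i\|^2=1+O(\ell)$. For a pair, $\chi_2=i\chi_1+O(\ell)$, so the two increments (17) add up to $\mathbb E\sum_K|\langle\psi'|K\chi_i\rangle|^2+O(\ell)$, for either $i$. Thus for both kinds of block

$$0\le N(z_k-z_{k-1})\le1-s_k^2+O(\ell). \tag{18}$$

**An output that varies too slowly must be disturbed.** Put $h_i=(\partial_i\rho,\rho')=(\partial_i\rho,\rho'-\rho)$ and $d_k=\mathbb E|\rho'-\rho|^2$. The $\partial_i\rho$ are orthonormal up to $O(\ell)$, so summing over all blocks,

$$\sum_i\mathbb Eh_i^2\le(1+O(\ell))\,d_k .$$

Using $(\partial_i^2\rho,\rho)=-|\partial_i\rho|^2$, we also have

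$$\partial_ih_i\le-|\partial_i\rho|^2+|\partial_i\rho|\,|\partial_i\rho'|+C|\rho'-\rho| .$$

The function $P_kh_i$ is smooth and vanishes on the boundary. Integration by parts and the Cauchy-Schwarz inequality give $|\mathbb E\,\partial_ih_i|\le2(J^i_k\,\mathbb Eh_i^2)^{1/2}$. Therefore

$$1-s_k-O(\ell+\sqrt{d_k})\le2\big(J^i_k\,\mathbb Eh_i^2\big)^{1/2}. \tag{19}$$

Since $J_k^i\ge\pi^2/\ell^2$, this implies

$$\mathbb Eh_i^2\ge\frac{(1-s_k)^2}{4J^i_k}-O\big(\ell^3+\ell^2\sqrt{d_k}\big).$$

Summed over $k$, the errors are $O(N\ell^3+\ell^2\sqrt N)=o(1)$. Hence

$$\sup_\Theta D_N\ge\sum_{\rm blocks}\sum_k(1-s_k)^2\sum_{i\in\rm block}\frac1{4J_k^i}-o(1). \tag{20}$$

**Summing over runs.** Pass to a further subsequence with $J^i_N/N\to x_i$, and let $Z$ be the sum of the $x_i$ over a block. Suppose that $\sum_iN/(4J_k^i)\ge w(z_k)$ for that block. This holds in three cases:

- for a single direction, with $w=1/(4z)$;
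- for a pair, with $w=1/z$;
- for a pair and large $N$, with $w=w_{y'}$ for any $y'>x_2$, because $J_k^2\le y'N$.

Fix $\zeta>0$. By (11) and (18), the block's contribution to (20), plus $\lambda$, is at least

$$\sum_{k:\,z_k\ge\zeta}\mu(z_k)(z_k-z_{k-1})-O(\ell).$$

We have $z_0\to0$ and steps of size $O(1/N)$, so this tends to $\int_\zeta^Z\mu\,dz$. Letting $\zeta\to0$ and optimizing $\lambda$, the block contributes at least $\mathcal C[w,Z]$ in the limit.

**The entropy task.** Apply the Cauchy-Schwarz inequality to $\sum\int(\hat S-S)\,\partial_1P_N\,du=\mathbb E\,\partial_1S$. This gives the van Trees inequality

$$\mathbb E(\hat S-S)^2\ge\frac{(\mathbb E\,\partial_1S)^2}{4J^1_N}. \tag{21}$$

Efficiency $f$ therefore requires $x_1\ge f$. For real $\mathcal M$ the claim follows from (12).

For complex $\mathcal M$ put $y=x_2$. The limiting disturbance is at least $\mathcal C[w_{y'},f+y]$ for every $y'>y$.

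- If $0<y\le f$, let $y'\downarrow y$ and use monotone convergence.
- If $y>f$, the bound is at least $\mathcal C[1/z,2f]=\mathcal C[w_f,2f]$.
- If $y=0$, the bound diverges as $y'\to0$, because $w_{y'}\ge1/(4y')$.

In each case the disturbance is at least $\Phi(f)$.

**The state task.** The derivation of (19) also applies with $\rho'$ replaced by $\hat\rho$. For a given record $\hat\rho$ does not depend on $u$, so $s=0$. This gives

$$\frac\nu f\ge\sum_i\frac1{4x_i}\ge\sum_{\rm blocks}\frac{\nu_0}Z,$$

where $\nu_0=\frac14$ for single directions and $\nu_0=1$ for pairs. There are $\nu/\nu_0$ blocks, so the harmonic mean of their values of $Z$, and hence the arithmetic mean, is at least $f$. By convexity, $\sum\nu_0\ln\frac1{1-Z}\ge\nu\ln\frac1{1-f}$. This proves Theorem 1(a). ∎

### B. Probes acting on the field alone

Our probes address the qubit as well as the field, and this is necessary. The next bound covers all field-only probes, including mode-invisibility probes when the coupling of the cavity qubit during the transit can be neglected.

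**Theorem 2.** *Let $\Theta$ contain the states (1) with $\tau$ in a closed interval $I\not\ni\pi/4$ of length $\ell$ and the other parameters fixed. Suppose all Kraus operators act only on the field, and put $D=\sup_\Theta D_N$. Then for every $N$,*

$$\sup_\Theta\mathbb E(\hat S-S)^2\ge\frac{\min_I(\partial_\tau S)^2}{4\big(\pi^2/\ell^2+D/\min_IA^2B^2\big)}. \tag{22}$$

*Proof.* Put $v=\|K|\alpha\rangle\|$ and $v'=\|K|\beta\rangle\|$, so that $\sum_Kv^2=\sum_Kv'^2=1$. Since $|\langle\psi|K|\psi\rangle|\le A^2v+B^2v'$, the infidelity of a run obeys

$$d\ge1-\sum_K(A^2v+B^2v')^2=A^2B^2\sum_K(v-v')^2 .$$

Also $\|K\psi\|^2=A^2v^2+B^2v'^2$. The Cauchy-Schwarz inequality then gives

$$\big(\partial_\tau\|K\psi\|\big)^2=\frac{A^2B^2(v+v')^2}{A^2v^2+B^2v'^2}\,(v-v')^2\le(v-v')^2 .$$

With the cosine prior on $I$, Eq. (17) yields $J_N\le\pi^2/\ell^2+D/\min_IA^2B^2$. Since $\partial_\tau S$ is nonzero and of constant sign on $I$, Eq. (21) gives (22). ∎

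With bounded disturbance, the error of a field-only scheme therefore does not tend to zero. To reach an error of order $1/N$, it needs $D$ of order $N$.

## VII. CONCLUSION

The entanglement of a qubit-cat state can be measured at any fixed fraction of the quantum Cramér-Rao precision, with a total disturbance that does not grow with the number of preparations. Field-only probes require a linearly growing disturbance, and adaptive projective tests a growth that is at least logarithmic. The cost $\Phi(f)$ is exact as the prior range shrinks, and exact up to an additive constant otherwise.

The result has limits. It is asymptotic in $N$, which must be known in advance, and it assumes pure states and ideal control. We have not optimized $D_{\rm cal}$ or its dependence on dimension. The requirement that each copy be released before the next arrives is also essential: an experimenter who may hold back all outputs can measure everything and prepare the estimate again. The effect of cavity loss on (2) remains open.

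## APPENDIX: THE CALIBRATION STAGE

By compactness there is $C_0\ge1$ such that, for $\rho,\sigma\in\Theta$, the part of $\rho-\sigma$ normal to $\mathcal M$ at $\sigma$ has norm at most $C_0|\rho-\sigma|^2$. Put $r=1/(16C_0)$, and fix an $(r/2)$-net of $L$ points in $\Theta$.

A *test* of $\sigma$ is the measurement $\{\sigma,1-\sigma\}$. A two-level probe performs it by acquiring a phase $\pi$ conditional on $\sigma$. The test fails with probability $\delta^2=|\rho-\sigma|^2$ and causes infidelity $2\delta^2(1-\delta^2)$.

Let $M$ be the largest integer with $4^M\le\varepsilon^2N$. Start from any $\sigma_0\in\Theta$, and write $\delta_j=|\rho-\sigma_j|$. For $j=0,\dots,M$ carry out two steps.

**Check.** Test $\sigma_j$ on $n_j$ copies, where $n_j=O(j+1)$ is chosen so that $2(L+1)e^{-n_jr^4/8}\le16^{-j}$. If the failure fraction is at most $r^2/2$, set $\sigma_j'=\sigma_j$. Otherwise test every net point $n_j$ times, and let $\sigma_j'$ be the one with the fewest failures. Write $\delta'_j=|\rho-\sigma'_j|$.

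By Hoeffding's inequality, all these fractions lie within $r^2/4$ of their means, except with probability at most $16^{-j}$. On this good event $\delta_j'\le r$, and a rejection implies $\delta_j>r/2$. Hence also $\delta_j'\le2\delta_j$.

**Refine.** For each vector $E_i$ of an orthonormal tangent basis at $\sigma'_j$, use a single dark-state probe of strength $\eta_j=\varepsilon2^{j-M}$ in each of $\lceil4^j/\eta_j\rceil$ runs. Let $\sigma_{j+1}$ be the point of $\Theta$ nearest to $\sigma_j'+\sum_iY_iE_i$.

Passing to the nearest point at most doubles the distance to $\rho$. By (10), therefore,

$$\delta_{j+1}\le2C_0\delta_j'^2+2|\text{noise}|,\qquad \|\text{noise}\|_4\le C2^{-j}.$$

On the good event the first term is at most $\delta_j/4$, and on its complement $\delta_{j+1}\le1$. It follows that

$$\|\delta_{j+1}\|_4\le\tfrac14\|\delta_j\|_4+C2^{-j}.$$

Thus $\|\delta_j\|_4$ and $\|\delta_j'\|_4$ are at most $C2^{-j}$, and $\rho_0=\sigma_{M+1}$ has the accuracy stated in (13).

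The refinements use at most $2p\,4^M/\varepsilon+O(\log N)\le2p\varepsilon N+O(\log N)$ runs. The checks use $O(\log^2N)$.

The check at stage $j$ causes disturbance at most

$$2n_j\mathbb E\delta_j^2+Ln_j\big(4\,\mathbb E\delta_j^2/r^2+16^{-j}\big)\le C(j+1)4^{-j}.$$

By (9), the refinement causes at most

$$p(4^j+1)\big(\eta_j\mathbb E\delta_j'^2+2\,\mathbb E\delta_j'^4\big)\le C(\eta_j+4^{-j}).$$

Since $\sum_j\eta_j\le2\varepsilon$, the total is at most $D_{\rm cal}+C\varepsilon$, with $D_{\rm cal}$ independent of $N$ and $\varepsilon$. This proves (13).

Finally, suppose that $\Theta$ has diameter $r\le1/(16C_0)$. Omit the checks, use $\lceil4^j/(r^2\eta_j)\rceil$ runs per direction, and let $M$ be the largest integer with $4^M\le\varepsilon^2r^2N$. The same recursion gives $\|\delta_j\|_4\le Cr2^{-j}$. The disturbance is then at most $C\sum_j(\eta_j+r^24^{-j})$, so $D_{\rm cal}=O(r^2)$.
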